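\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\CT}{CT}

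\begin{document}

\title{Dimension of zero weight space: exact chambers and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $G$ be a simple adjoint complex algebraic group of rank $\ell$, with maximal torus $T$, Borel subgroup $B\supset T$, Weyl group $W$, roots $R$ and positive roots $R^+$. The character group $\Lambda$ of $T$ is the root lattice $Q$. For a dominant weight $\lambda$, let $\mu_0(\lambda)$ be the dimension of the zero weight space of the irreducible module $V(\lambda)$.

Let $x_1,\dots,x_\ell$ be the fundamental coweights. The hyperplanes $(wx_i)^\perp$, $w\in W$, cut the open dominant cone into \emph{chambers}. Kumar and Prasad \cite[Theorem 1.1]{KP} proved that $\mu_0$ is a polynomial of degree at most $|R^+|-\ell$ on the intersection of a closed chamber with a coset of a certain lattice $\Gamma\subset Q$. They did not determine the polynomials, and they suspected that the domains are not optimal. They also noted that their method says less when $T$ is replaced by another reductive subgroup. In this paper we prove a sharp form of their theorem, and we extend it to reductive subgroups.

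For $s\in T$, write $s^\lambda$ for the value of the character $\lambda$ at $s$. Put $R_s=\{\alpha\in R:s^\alpha=1\}$ and $R_s^+=R_s\cap R^+$. Let $\cI$ be the finite set of \emph{isolated} elements of $T$, those for which $R_s$ has rank $\ell$. By \cite[Theorem 3.9]{Ku}, the lattice used in \cite{KP} is
\[
\Gamma=\{\lambda\in\Lambda: s^\lambda=1\text{ for all }s\in\cI\}.
\]
Let $\rho$ be the half sum of the positive roots, $P_i$ the maximal parabolic subgroup attached to $x_i$, and $\Box=\sum_{\alpha\in R^+}[0,1]\alpha$. The following is proved in Section \ref{sec5}.

\begin{theorem}\label{thmA}
For a chamber $C$, put $f_C(\lambda)=\sum_{s\in\cI}s^\lambda p_{C,s}(\lambda)$, where the polynomials $p_{C,s}$ are given by the closed formula \eqref{closed}. Let $v_C$ be the leading form of $p_{C,1}$.
\begin{enumerate}
\item[(a)] We have $\mu_0(\lambda)=f_C(\lambda)$ for every dominant weight $\lambda$ in the neighbourhood $C-\Box$ of $\overline C$.
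\item[(b)] Every $p_{C,s}$ is nonzero, of degree exactly $|R_s^+|-\ell$. Hence, on any one chamber, $\mu_0$ is polynomial on all cosets of a finite index subgroup $\Gamma'\subset Q$ if and only if $\Gamma'\subset\Gamma$.
\item[(c)] If $C\ne C'$ are any two chambers, then $v_C\neq v_{C'}$.
\item[(d)] Let $C_+,C_-$ be adjacent along $(wx_i)^\perp$. Then $v_{C_+}-v_{C_-}$ vanishes on this hyperplane to order exactly $\dim G/P_i-1$. For $j\in\Z$, the functions $f_{C_+}$ and $f_{C_-}$ coincide on $\{\lambda\in Q:\lambda(wx_i)=j\}$ if and only if
\[
|j+\rho(wx_i)|<\rho(x_i).
\]
\end{enumerate}
\end{theorem}

The polynomial attached in \cite{KP} to $C$ and $\mu+\Gamma$ is thus $\sum_s s^\mu p_{C,s}$, and its leading form is $v_C$. The domains of \cite{KP} can indeed be enlarged, by (a), and (d) shows that they extend no further across any interior wall. On the other hand, no two chambers share a polynomial, and the lattice cannot be enlarged.

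Now let $G$ be any connected semisimple group and $H\subset G$ a reductive subgroup, possibly disconnected. Put $m(\lambda)=\dim V(\lambda)^H$. This covers tensor product multiplicities, for example. Assume that the weights with $m(\lambda)\ne0$ span $\Lambda\otimes\R$. The chambers are now the open GIT classes for the action of $H$ on $X=G/B$ (Section \ref{sec2}), and $m$ is a quasi-polynomial $f_C$ on each closed chamber $\overline C$. Our main result is the following (cf.\ Theorems \ref{period} and \ref{wall} and Corollary \ref{maximal}).

\begin{theorem}\label{thmB}
Let $C$ be a chamber for the action of $H$ on $X$.
\begin{enumerate}
\item[(a)] The function $m$ is polynomial on the intersection of $C$ with each coset of a finite index subgroup $\Gamma'\subset\Lambda$ if and only if all the line bundles $\cL(\gamma)$, $\gamma\in\Gamma'$, descend to $X^{ss}(C)\git H$.
\item[(b)] There is no connected open cone of regular dominant weights strictly containing $C$ on which $m$ is a quasi-polynomial.
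\end{enumerate}
\end{theorem}

So the numbers $m(\lambda)$ determine both the GIT chambers and the descent lattices. The full statements give the exact degree of every Fourier component of $f_C$. For adjacent chambers they give the exact order of contact, and the exact set of parallel hyperplanes on which the two quasi-polynomials agree. Taking $H=N(T)$, we also get a result for the character of $W$ on the zero weight space (Remark \ref{weyl}).

The proofs use the Riemann--Roch theorem for orbifolds and a wall-crossing formula. Each expresses the quantity of interest as a sum over components of a fixed locus, and the problem is to exclude cancellation. On $G/B$, the action of a stabilizer on the fibres of the line bundles determines its eigenvalues on the tangent space. Moreover, the Lie algebra of $H$ is a self-dual $H$-module. Together these two facts force all terms that could cancel to have the same argument. We finish with examples (Section \ref{sec6}) and with the exact period lattice of tensor product multiplicities in all types (Section \ref{sec7}).

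We now describe what was known. Quasi-polynomiality for general $H$ is due to Meinrenken and Sjamaar \cite{MS}; like \cite{KP}, we obtain it from Teleman's theorem \cite{T}. Sepp\"anen and Tsanov \cite{ST} describe the chambers for semisimple $H$. Formulas for partition functions and branching multiplicities on a chamber are given in \cite{BV,SV,BVW}. Part (a) of Theorem \ref{thmA} only combines Kostant's formula with the methods and results of \cite{Br,BV,SV}. Jump formulas for torus actions are due to Guillemin, Lerman and Sternberg \cite{GLS} and to Paradan \cite{P}. Paradan showed that adjacent quasi-polynomials agree on a strip, and that the strip is optimal when a single fixed component lies over the wall; see also \cite{BGR} for type $A$. Our identity \eqref{jump} is an algebraic version of his formula. What we add are the non-vanishing statements: Theorem \ref{thmB} with its refinements, and the exactness in (b)--(d) of Theorem \ref{thmA}.

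Besson, Jeralds and Kiers \cite{BJK} found the degree of $N\mapsto\mu_0(N\lambda)$, which gives the case $s=1$ of (b). They asked \cite[Section 4]{BJK} whether its minimal period is the order of $\lambda$ in $Q/\Gamma$. We prove this for regular $\lambda$ in the classical types and in $G_2$ (Corollary \ref{rays}), but not in the remaining cases. Also, for general $H$ we compare only adjacent chambers; we do not know whether Theorem \ref{thmA}(c) extends.

\section{Notation}\label{sec2}

Until Section \ref{sec5}, $G$ is connected and semisimple, $H\subset G$ is reductive with identity component $H^0$, and $d=\dim X-\dim H$. Lie algebras are denoted by Gothic letters. Fixed loci and centralizers are denoted by superscripts, and stabilizers by subscripts. Let $U$ be the unipotent radical of $B$, and let $\Lambda^{++}(\R)$ be the open dominant cone in $\Lambda(\R)=\Lambda\otimes\R$. For $s\in T$ and $S\subset T$, put
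\[
D(s)=\prod_{\alpha\in R^+\setminus R_s}(1-s^{-\alpha})\neq 0,
\qquad
S^\perp=\{\lambda\in\Lambda:s^\lambda=1\text{ for all }s\in S\}.
\]

A \emph{quasi-polynomial} on $\Lambda$ is a finite sum $f(\lambda)=\sum_s s^\lambda p_s(\lambda)$, where the $s\in T$ have finite order and the $p_s$ are complex polynomials. We call $p_s$ the \emph{$s$-component} of $f$. The components are determined by the values of $f$ at the lattice points of any translate of a nonempty open cone. By Fourier expansion on $\Lambda/\Gamma'$, the function $f$ is polynomial on each coset of a finite index subgroup $\Gamma'$ if and only if $\Gamma'\subset\{s:p_s\ne0\}^\perp$. We call the latter group the \emph{period lattice} of $f$.

Let $\cL(\lambda)=G\times^B\C_{-\lambda}$. For dominant $\lambda$, its space of sections is $V(\lambda)^*$ and its higher cohomology vanishes. For $x=gB\in X$, define
\[
\tau_x:gBg^{-1}\to B/U=T,\qquad b\mapsto g^{-1}bg\,U.
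\]
This homomorphism depends only on $x$. It is injective on reductive subgroups, and it sends a semisimple element or a cocharacter to a $G$-conjugate of it. If $\tau_x(b)=s$, then
\begin{equation}\label{eigen}
\text{$b$ acts on $\cL(\lambda)_x$ by $s^{-\lambda}$, and on $T_xX$ with eigenvalues $s^{-\alpha}$, $\alpha\in R^+$.}
\end{equation}

For a cocharacter $\delta$ of $H$, let $x_0=\lim_{t\to0}\delta(t)x$. Mumford's index is the weight of $\delta$ on $\cL(\lambda)_{x_0}$, that is,
\begin{equation}\label{mumford}
\mu^\lambda(x,\delta)=-\lambda(\tau_{x_0}\circ\delta).
\end{equation}
For $\lambda\in\Lambda^{++}(\R)$, the semistable set $X^{ss}(\lambda)$ is defined by $\mu^\lambda(x,\delta)\ge0$ for all nontrivial $\delta$, and the stable set by the strict inequalities. For rational $\lambda$, a point is semistable if and only if an invariant section of some $\cL(n\lambda)$, $n>0$, is nonzero there \cite{MFK}.

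Two elements of $\Lambda^{++}(\R)$ lie in the same \emph{GIT class} if they have the same semistable set. There are finitely many classes, and each class with nonempty semistable set is a relatively open rational polyhedral cone \cite{DH,R}.

\begin{definition}
A \emph{chamber} is a GIT class $C$ of dimension $\ell$ with $X^{ss}(C)\neq\emptyset$. Two chambers are \emph{adjacent} if their closures meet in dimension $\ell-1$.
\end{definition}

Chambers exist exactly when the weights with $m(\lambda)\neq0$ span $\Lambda(\R)$. For $H=T$ they are the chambers of the introduction \cite[Corollary 3.6]{KP}.

\section{Descent of line bundles and the structure of walls}\label{sec3}

For a reductive group $A$ and an $A$-equivariant vector bundle $\mathcal E$ on a variety $\mathbb X$, write $\chi(\mathbb X,\mathcal E)^A=\sum_i(-1)^i\dim \mathrm H^i(\mathbb X,\mathcal E)^A$.

Suppose that $\mathbb X$ is smooth, that all stabilizers are finite, and that there is a projective good quotient $\mathbb X\git A$. A \emph{sector} is a pair $(h,Z)$, with $h\in A$ and $Z$ a connected component of $\mathbb X^h$, taken up to conjugacy. There are finitely many sectors. Let $\cZ$ be the quotient stack of $Z$ by the stabilizer of the pair. Let $N$ be the sum of the eigenbundles of $h$ in $(T\mathbb X/\mathfrak a)|_Z$ with eigenvalue different from $1$. Put $\ch_h\mathcal E=\sum_\zeta\zeta^{-1}\ch\mathcal E_\zeta$, where $\mathcal E_\zeta$ is the $\zeta$-eigenbundle of $h$. The following is the Riemann--Roch theorem of Kawasaki \cite{Ka} and To\"en \cite{To}, reindexed by $h\mapsto h^{-1}$.

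\begin{theorem}\label{RR}
With these assumptions,
\[
\chi(\mathbb X,\mathcal E)^A=\sum_{(h,Z)}\int_{\cZ}
\frac{\ch_h(\mathcal E)\,\Td(\cZ)}{\sum_i(-1)^i\ch_h(\wedge^iN^*)}.
\]
\end{theorem}

The map $\cZ\to\mathbb X\git A$ is proper with finite fibres. So, if a positive power of an equivariant line bundle $L$ is the pull-back of an ample bundle on $\mathbb X\git A$, then
\begin{equation}\label{positive}
\int_{\cZ}c_1(L)^{\dim\cZ}>0.
\end{equation}

The next lemma collects known facts. For a chamber $C$, set
\[
S_C=\bigcup_{x\in X^{ss}(C)}\tau_x(H_x)\subset T.
\]

\begin{lemma}\label{basic}
Let $C$ be a chamber.
\begin{enumerate}
\item[(a)] All points of $X^{ss}(C)$ are stable; in particular their stabilizers are finite.
\item[(b)] $\cL(\lambda)$ descends to $X^{ss}(C)\git H$ if and only if $\lambda\in S_C^\perp$.
\item[(c)] For $\lambda\in\overline C\cap\Lambda$ and a representation $E$ of $H/H^0$,
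\[
\dim(V(\lambda)\otimes E)^H=\chi(X^{ss}(C),\cL(\lambda)\otimes E^*)^H.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in X^{ss}(C)$ and $\delta$ nontrivial, \eqref{mumford} is a nonzero linear form in $\lambda$. It is nonnegative on the open set $C$, hence positive there.

(b) By Kempf's lemma \cite[Theorem 2.3]{DN}, a bundle descends if and only if the stabilizers act trivially on its fibres. Now use \eqref{eigen}.

(c) We argue as in \cite[Section 4]{KP}. The bundle $\cL(\lambda)$ is pulled back from an ample bundle on some $G/P$. For $\nu\in C\cap\Lambda$ and small rational $\epsilon>0$, it is therefore adapted to the Kirwan--Ness stratification defined by $\lambda+\epsilon\nu\in C$ \cite[Lemma 1.2]{T}. Since $X^{ss}(C)\ne\emptyset$, restriction from $X$ to $X^{ss}(C)$ is an isomorphism on the $H^0$-invariant cohomology of $\cL(\lambda)$ \cite[Proposition 2.11(a), Remark 2.12(i)]{T}. It commutes with $H/H^0$. Tensor with $E^*$ and take invariants.
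\end{proof}

Let $C_+,C_-$ be adjacent chambers and $F=\overline{C}_+\cap\overline{C}_-$. Let $\eta$ be the primitive cocharacter of $T$ which vanishes on $F$ and is positive on $C_+$. Some GIT class contains a nonempty relatively open subset of $F$. Fix $\lambda_0\in F\cap\Lambda$ in this class, and put $X_0=X^{ss}(\lambda_0)$ and $Y_0=X_0\git H$. By \eqref{mumford} and continuity, $X^{ss}(C_\pm)\subset X_0$. We replace the action of $H$ on $X_0$ by an action of a torus.

\begin{proposition}\label{model}
There is a smooth irreducible $T$-variety $M$ with good quotient $Y_0$, and an isomorphism of stacks $[X_0/H]\simeq[M/T]$ taking $\cL(\lambda)$ to $\mathcal O_M\otimes\C_{-\lambda}$, with the following properties.
\begin{enumerate}
\item[(a)] Let $y\in M$ correspond to $x\in X_0$. Then $\tau_x$ maps $H_x$ isomorphically onto the stabilizer of $y$, and $T_yM\oplus\fh\simeq T_xX\oplus\ft$ as $H_x$-modules, with trivial action on $\ft$.
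\item[(b)] Every infinite stabilizer in $M$ has identity component $\eta(\Gm)$.
\item[(c)] $X^{ss}(C_\pm)$ corresponds to $M\setminus\cA_\pm$, where
\[
\cA_\pm=\{y\in M:\lim_{t\to0}\eta(t)^{\pm1}y\text{ exists in }M\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H\times T$ act on $G/U$ by $(h,t)gU=hgt^{-1}U$, and let $\widetilde X_0\subset G/U$ be the preimage of $X_0$. It is affine over $Y_0$, so the good quotient $M=\widetilde X_0\git H$ exists and $M\git T=Y_0$.

The stabilizer in $H$ of a point of $\widetilde X_0$ lies in a conjugate of $U$. If the orbit is closed, the stabilizer is also reductive by Matsushima's theorem, so it is trivial. The boundary of a non-closed orbit would contain a closed orbit of smaller dimension. Hence all orbits are closed and free. By Luna's slice theorem \cite{Lu}, $\widetilde X_0\to M$ is a principal $H$-bundle. Thus $M$ is smooth, and both stacks equal $[\widetilde X_0/(H\times T)]$. Invariant sections of $\cL(\lambda)$ become functions $\phi$ on $M$ with $\phi(ty)=t^{-\lambda}\phi(y)$. We say that such a function has degree $\lambda$.

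(a) The stabilizer in $H\times T$ of a point of $\widetilde X_0$ over $x$ is the graph of $\tau_x|_{H_x}$. It embeds in $T$ because $H$ acts freely. The tangent space of $\widetilde X_0$ is an extension of $T_xX$ by $\ft$, and also an extension of $T_yM$ by $\fh$.

(b) The point $x$ is semistable for all rational $\lambda$ in an open subset of $F$. For each of them, a function of some degree $n\lambda$, $n>0$, is nonzero at $y$. So $n\lambda$ is trivial on the stabilizer of $y$. These weights span $\eta^\perp$.

(c) We treat $C_+$; the other case is symmetric. A function of degree $\lambda\in C_+$ satisfies $\phi(\eta(t)y)=t^{-\lambda(\eta)}\phi(y)$, so it vanishes on $\cA_+$. Hence no point of $\cA_+$ is semistable for $C_+$.

Conversely, let $y\notin\cA_+$. Choose an invariant section $\phi_0$ of some $\cL(n\lambda_0)$ on $X$, $n>0$, with $\phi_0(y)\ne0$. The set $M'=\{\phi_0\neq0\}\subset M$ is affine. The degrees of the homogeneous functions on $M'$ not vanishing at $y$ generate a rational polyhedral cone $\mathcal K$. If a cocharacter $\delta$ of $T$ is nonpositive on $\mathcal K$, then $\lim_{t\to0}\delta(t)y$ exists and is fixed by $\delta$. By (b), $\delta=k\eta$, and $k\le0$ since $y\notin\cA_+$. By duality of cones, $\mathcal K\supset\{\lambda:\lambda(\eta)\geq0\}$. So some function $\phi$ on $M'$ with degree in $C_+$ is nonzero at $y$. For large $a$, the product $\phi\phi_0^a$ extends to an invariant section on $X$, and its degree is still in $C_+$. Thus $y$ is semistable for $C_+$.
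\end{proof}

Since $X^{ss}(C_+)\neq X^{ss}(C_-)$, the fixed locus $M^\eta$ is not empty. For a connected component $Z$ of $M^\eta$, split its normal bundle as $N_Z^>\oplus N_Z^<$ according to the sign of the weights of $\eta$. As $M\to Y_0$ is affine, $\cA_+$ is a smooth closed subvariety. It is a disjoint union of affine space bundles over the components $Z$, and its normal bundle along $Z$ is $N_Z^<$ \cite{BB}. The same holds for $\cA_-$ with $N_Z^>$. Both bundles are nonzero, because $M$ is irreducible and $\cA_\pm\ne M$.

The torus $\overline T=T/\eta(\Gm)$ acts on $Z$ with finite stabilizers, and the quotient is closed in $Y_0$. Put
\[
r_Z=\rk N_Z^>+\rk N_Z^<,\qquad e_Z=\dim[Z/\overline T]=d+1-r_Z.
\]

\begin{definition}\label{critical}
A cocharacter $\xi$ of $H$ is \emph{critical} if it fixes some $x\in X_0$ with $\tau_x\circ\xi=\eta$. Its \emph{normal weights} are the nonzero integers $-\alpha(\eta)$, $\alpha\in R^+$, from which the nonzero weights of $\xi$ on $\fh$ are removed, with multiplicities. Let $k_\xi^+$ be the sum of the positive normal weights and $k_\xi^-$ the sum of the negative ones. Let $\Sigma_\xi$ be the monoid generated by their absolute values, and put
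\[
J_\xi=(k_\xi^++\Sigma_\xi)\cup(k_\xi^--\Sigma_\xi)\subset\Z.
\]
\end{definition}

By Proposition \ref{model}(a), each point of a component $Z$ gives a critical $\xi$, whose normal weights are the weights of $\eta$ on $N_Z^>\oplus N_Z^<$. Every critical $\xi$ arises in this way.

\begin{lemma}\label{sign}
We have $r_Z=\frac12\dim G/G^\eta-\dim H/H^\xi$. Two components with the same $e_Z$ have the same $\rk N_Z^>$ and the same $\rk N_Z^<$.
\end{lemma}

\begin{proof}
The first assertion counts the normal weights. As $H$ is reductive, $\xi$ has equally many positive and negative weights on $\fh$. Hence
\[
\rk N_Z^>-\rk N_Z^<=-\sum_{\alpha\in R^+}\operatorname{sgn}\alpha(\eta),
\]
which does not depend on $Z$. The sum of the two ranks is $d+1-e_Z$.
\end{proof}

\section{The main results and their proofs}\label{sec4}

Let $c$ be a union of components of $H$ which is stable under conjugation. Put
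\[
m_c(\lambda)=\frac1{|H/H^0|}\sum_{\gamma\in c/H^0}\tr\bigl(\gamma,V(\lambda)^{H^0}\bigr),
\qquad
S_C(c)=\bigcup_{x\in X^{ss}(C)}\tau_x(H_x\cap c).
\]
The main case is $c=H$, where $m_c=m$ and $S_C(c)=S_C$.

\begin{theorem}\label{period}
Let $C$ be a chamber. On $\overline C\cap\Lambda$, the function $m_c$ is a quasi-polynomial. Its $s$-component is nonzero if and only if $s\in S_C(c)$. In that case its degree is
\[
|R_s^+|-\min\{\dim\fh^h: x\in X^{ss}(C),\ h\in H_x\cap c,\ \tau_x(h)=s\},
\]
and $D(s)$ times its leading form is positive on $C\cap\Lambda$. In particular, the period lattice of $m$ on $C$ consists exactly of the $\lambda$ for which $\cL(\lambda)$ descends to $X^{ss}(C)\git H$.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(a), Theorem \ref{RR} applies to $X^{ss}(C)$. Let $I_{h,Z}(\lambda)$ be the term of the sector $(h,Z)$ for the bundle $\cL(\lambda)$. For $\cL(\lambda)\otimes E^*$ this term is multiplied by $\tr(h,E)$. The characteristic function of $c$ is a linear combination of characters of $H/H^0$. So Lemma \ref{basic}(c) gives
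\begin{equation}\label{sectors}
m_c(\lambda)=\sum_{(h,Z):\,h\in c}I_{h,Z}(\lambda)\qquad(\lambda\in\overline C\cap\Lambda).
\end{equation}

Fix a sector. The element $s=\tau_x(h)$ is the same for all $x\in Z$, since $Z$ is connected and $h$ has finitely many conjugates in $T$. By \eqref{eigen}, the stack $\cZ$ has dimension $e=|R_s^+|-\dim\fh^h$, and $\ch_h\cL(\lambda)=s^\lambda\exp c_1(\cL(\lambda))$. Again by \eqref{eigen}, the degree zero term of the denominator in Theorem \ref{RR} is
\[
\det(1-h,N)=\frac{D(s)}{\det(1-h,\fh/\fh^h)}.
\]
Therefore $s^{-\lambda}I_{h,Z}(\lambda)$ is a polynomial of degree at most $e$, whose part of degree $e$ is
\begin{equation}\label{lead}
\frac{\det(1-h,\fh/\fh^h)}{D(s)}\cdot\frac1{e!}\int_{\cZ}c_1(\cL(\lambda))^e.
\end{equation}

The integral is positive for $\lambda\in C\cap\Lambda$, by \eqref{positive}. The element $h$ has finite order, so it lies in a maximal compact subgroup of $H$ and preserves a real form of $\fh$. Its eigenvalues on $\fh/\fh^h$ are thus $-1$ or come in complex conjugate pairs. Hence $\det(1-h,\fh/\fh^h)>0$.

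It follows that $D(s)$ times \eqref{lead} is positive on $C\cap\Lambda$ for every sector giving the element $s$. So the leading forms of these terms of \eqref{sectors} cannot cancel, and the degree of their sum is the largest of their degrees. The last assertion follows from Lemma \ref{basic}(b).
\end{proof}

From now on we write
\[
f_C(\lambda)=\chi(X^{ss}(C),\cL(\lambda))^H=\sum_{s\in S_C}s^\lambda p_{C,s}(\lambda)\qquad(\lambda\in\Lambda).
\]
This is the quasi-polynomial which equals $m$ on $\overline C$. The component $p_{C,1}$ has degree $d$. Let $v_C$ be its leading form.

\begin{theorem}\label{wall}
Let $C_+,C_-$ be adjacent chambers, with $\eta$ as in Section \ref{sec3}.
\begin{enumerate}
\item[(a)] The functions $f_{C_+}$ and $f_{C_-}$ coincide on $\{\lambda\in\Lambda:\lambda(\eta)=j\}$ if and only if $j\notin J_\xi$ for all critical $\xi$.
\item[(b)] The form $v_{C_+}-v_{C_-}$ is nonzero. Its order of vanishing along $\eta^\perp$ is exactly
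\[
\tfrac12\dim G/G^\eta-\max_{\xi\text{ critical}}\dim H/H^\xi-1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first compute the jump, using local cohomology as in \cite[(2.1), (2.5)]{T}. By Proposition \ref{model}(c), the difference $\chi(M,\cL(\lambda))^T-f_{C_-}(\lambda)$ is the invariant Euler characteristic of $\cL(\lambda)$ with supports in $\cA_-$. Along a component of $\cA_-$ with normal bundle $\mathcal N$, the only nonzero local cohomology sheaf is in degree $\rk\mathcal N$. It has a filtration with quotients $\cL(\lambda)\otimes\Sym^a\mathcal N\otimes\det\mathcal N$, $a\geq 0$. Filter these in turn by the order of vanishing along $Z$. The associated graded bundle is $\cL(\lambda)\otimes E_Z$, where
\[
E_Z=\Sym\bigl(N_Z^>\oplus(N_Z^<)^*\bigr)\otimes\det N_Z^>.
\]
All weights of $\eta$ on $N_Z^>\oplus(N_Z^<)^*$ are positive. So the weight $j$ summand $E_{Z,j}$ of $E_Z$ has finite rank, and both filtrations are finite on $T$-invariants. Define $E'_Z$ by exchanging $N_Z^>$ and $N_Z^<$; it plays the same role for $\cA_+$. Since $\eta$ has weight $-\lambda(\eta)$ on $\cL(\lambda)$, we get, for $\lambda(\eta)=j$,
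\begin{equation}\label{jump}
\begin{split}
f_{C_+}(\lambda)-f_{C_-}(\lambda)={}&\sum_Z(-1)^{\rk N_Z^>}\chi(Z,\cL(\lambda)\otimes E_{Z,j})^{\overline T}\\
&-\sum_Z(-1)^{\rk N_Z^<}\chi(Z,\cL(\lambda)\otimes E'_{Z,j})^{\overline T}.
\end{split}
\end{equation}
Let $\xi$ be a critical cocharacter given by $Z$. Then $E_{Z,j}\ne0$ exactly for $j\in k_\xi^++\Sigma_\xi$, a set of positive integers. Likewise $E'_{Z,j}\neq0$ exactly for $j\in k_\xi^--\Sigma_\xi$, a set of negative integers. This proves the ``if'' part of (a).

For the converse we may assume $j>0$, by symmetry. Choose $\kappa\in\Lambda$ with $\kappa(\eta)=1$. Write $\lambda=j\kappa+\nu$, where $\nu$ lies in the character group $\Lambda\cap\eta^\perp$ of $\overline T$. For fixed $j$, the left side of \eqref{jump} is a quasi-polynomial in $\nu$. Its $1$-component is
\begin{equation}\label{Phi}
\Phi(j,\nu)=\sum_\zeta\zeta^j\,q_{\eta(\zeta)}(j\kappa+\nu),
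\qquad q_s=p_{C_+,s}-p_{C_-,s},
\end{equation}
where $\zeta$ runs over the roots of unity. Now apply Theorem \ref{RR} to the right side of \eqref{jump}. A sector belonging to $t\in\overline T$ contributes $t^\nu$ times a polynomial in $\nu$. So only $t=1$ contributes to $\Phi$, and
\begin{equation}\label{Phi2}
\Phi(j,\nu)=\sum_Z(-1)^{\rk N_Z^>}\bigl(\rk(E_{Z,j})\,u_Z(\nu)+\text{terms of degree $<e_Z$ in $\nu$}\bigr).
\end{equation}
Here the sum is over the $Z$ with $E_{Z,j}\neq0$, and
\[
u_Z(\nu)=\frac1{e_Z!}\int_{[Z/\overline T]}c_1(\cL(\nu))^{e_Z}.
\]
By \eqref{positive}, $u_Z(\lambda_0)>0$. By Lemma \ref{sign}, the terms of \eqref{Phi2} with the largest $e_Z$ all carry the same sign. Thus $\Phi(j,\cdot)\ne0$ as soon as some $E_{Z,j}\ne0$. This proves (a).

For (b), let $e=\max_Ze_Z$ and $r=\min_Zr_Z=d+1-e$. The rank of $E_{Z,j}$ is the coefficient of $z^j$ in $z^{k_\xi^+}/\prod_k(1-z^{|k|})$, the product being over the normal weights. For $j>0$ this is a quasi-polynomial in $j$. Its $1$-component comes from the pole at $z=1$, and has leading term $b_Zj^{r_Z-1}$ with $b_Z^{-1}=(r_Z-1)!\prod_k|k|$.

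Compare \eqref{Phi} and \eqref{Phi2} in each degree at least $e$ in $\nu$, and take $1$-components with respect to $j$. We find that $q_1(j\kappa+\nu)$ has degree at most $e$ in $\nu$. By Lemma \ref{sign}, its part of degree $e$ in $\nu$ is
\[
\pm j^{r-1}u(\nu)+(\text{lower powers of }j),\qquad u=\sum_{Z:\,e_Z=e}b_Zu_Z.
\]
Here $u\neq0$, since $u(\lambda_0)>0$. Finally, $v_{C_+}-v_{C_-}$ is the part of $q_1$ of total degree $d=e+r-1$. It is therefore congruent to $\pm j^{r-1}u(\nu)$ modulo $j^r$. Lemma \ref{sign} gives the value of $r$.
\end{proof}

\begin{corollary}\label{maximal}
Let $\Omega\subset\Lambda^{++}(\R)$ be a connected open cone which meets a chamber $C$. If $m$ is a quasi-polynomial on $\Omega\cap\Lambda$, then $\Omega\subset C$.
\end{corollary}

\begin{proof}
The quasi-polynomial must be $f_C$, which is nonzero. So $m$ does not vanish identically on any open subcone of $\Omega$, and the chambers are dense in $\Omega$. Suppose $\Omega\not\subset C$. Then $\Omega$ meets the boundary of $C$, so it contains a relatively open piece of a facet of $\overline C$. This piece is covered by the closures of the finitely many other chambers. Hence $\Omega$ meets a chamber $C'$ adjacent to $C$. Then $f_{C'}=f_C$, contrary to Theorem \ref{wall}(b).
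\end{proof}

Theorem \ref{period} and Corollary \ref{maximal} prove Theorem \ref{thmB}.

\begin{remark}\label{weyl}
Take $H=N(T)$, which has the same chambers as $T$, and let $c$ be the preimage of the conjugacy class of $w\in W$. Theorem \ref{period} shows that $\tr(w,V(\lambda)^T)$ is a quasi-polynomial on each closed chamber of \cite{KP}. It also identifies the nonzero components and their degrees; here $\dim\fh^h=\dim\ft^w$. Reeder \cite{Re} expresses these traces by weighted partition functions, and remarks that they appear to be piecewise polynomial.
\end{remark}

\section{The zero weight space}\label{sec5}

In this section $H=T$ and $G$ is adjoint, so that $\Lambda=Q$ and $m=\mu_0$. By a \emph{basis} we mean a subset $\sigma\subset R^+$ which is a basis of $\Lambda(\R)$.

The hyperplanes spanned by roots are the $(wx_i)^\perp$. So the coordinates of $\lambda$ in a basis $\sigma$ have constant nonzero signs as $\lambda$ runs over a chamber $C$. Let $\sigma_C$ be obtained from $\sigma$ by negating the roots whose coordinate is negative, and put
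\[
n_C(\sigma)=(-1)^{|\sigma_C\setminus\sigma|}\,\#\{u\in W:\sigma_C\subset uR^+\}.
\]
This integer is nonzero, since $\sigma_C$ lies in an open half-space.

Fix real numbers $a_\alpha$, $\alpha\in R^+$, and define $y_\sigma\in\ft$ by $\alpha(y_\sigma)=a_\alpha$ for $\alpha\in\sigma$. We take the $a_\alpha$ general, so that $\alpha(y_\sigma)\neq a_\alpha$ whenever $\alpha\notin\sigma$. Let $\CT$ denote the constant term of the Laurent expansion at $z=0$.

\begin{proposition}\label{formula}
We have $S_C=\cI$, and for $s\in\cI$,
\begin{equation}\label{closed}
p_{C,s}(\lambda)=\CT\sum_{\text{bases }\sigma\subset R_s^+}\frac{n_C(\sigma)}{[Q:\Z\sigma]}\;
\frac{e^{z\lambda(y_\sigma)}}{\prod_{\alpha\in R^+\setminus\sigma}\bigl(1-s^{-\alpha}e^{z(a_\alpha-\alpha(y_\sigma))}\bigr)}.
\end{equation}
Let $G_s$ be the adjoint group with root system $R_s$, and $W_s$ its Weyl group. Let $v_C^s$ be the form $v$ of the chamber of $G_s$ which contains $C$. Then $p_{C,s}$ has degree $|R_s^+|-\ell$ and leading form
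\begin{equation}\label{leading}
\frac{[W:W_s]}{[Q:\Z R_s]}\cdot\frac{v_C^s}{D(s)}.
\end{equation}
\end{proposition}

\begin{proof}
For $u\in W$, let $\Pi_u(\lambda)$ be the polytope of all $(t_\alpha)\in\R^{R^+}$ such that
\[
\sum t_\alpha\alpha=\lambda,\qquad t_\alpha\ge0\ \ (\alpha\in uR^+),\qquad t_\alpha\le-1\ \ (\alpha\notin uR^+).
\]
Substitute $t_\alpha=-1-t_{-\alpha}$ for $\alpha\notin uR^+$. This identifies $\Pi_u(\lambda)$ with the set of expressions of $\lambda+\rho-u\rho$ as a nonnegative combination of $uR^+$. So it has $\mathcal P(u^{-1}(\lambda+\rho)-\rho)$ integer points, where $\mathcal P$ is Kostant's partition function. Kostant's multiplicity formula reads
\begin{equation}\label{kostant}
\mu_0(\lambda)=\sum_{u\in W}(-1)^{|R^+\setminus uR^+|}\,\#\bigl(\Pi_u(\lambda)\cap\Z^{R^+}\bigr).
\end{equation}

Take $\lambda\in C\cap Q$ with $\lambda+\rho-u\rho\in C$ for all $u$; this holds on a translate of $C$. The vertices of $\Pi_u(\lambda)$ then correspond to the bases $\sigma$ with $\sigma_C\subset uR^+$. The tangent cone at such a vertex is obtained by dropping the inequalities indexed by $\sigma$. By Brion's theorem \cite{Br}, valid for rational polytopes \cite{Ba}, the sum of $e^{z\sum t_\alpha a_\alpha}$ over the integer points of $\Pi_u(\lambda)$ equals the sum of the meromorphic functions defined by the same series on the tangent cones.

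A point of the tangent cone at $\sigma$ is determined by the $t_\alpha$ with $\alpha\notin\sigma$, and
\[
\sum_\alpha t_\alpha a_\alpha=\lambda(y_\sigma)+\sum_{\alpha\notin\sigma}t_\alpha(a_\alpha-\alpha(y_\sigma)).
\]
It is integral when these $t_\alpha$ are integers and $\beta=\lambda-\sum_{\alpha\notin\sigma}t_\alpha\alpha$ lies in $\Z\sigma$. The characteristic function of $\Z\sigma$ is $\beta\mapsto[Q:\Z\sigma]^{-1}\sum s^\beta$, summed over the $s\in T$ with $\sigma\subset R_s$. All these $s$ are isolated. Now sum the geometric series, using $\sum_{t\le-1}\theta^t=-1/(1-\theta)$. The resulting signs combine with the sign in \eqref{kostant} to give $(-1)^{|\sigma\setminus uR^+|}=(-1)^{|\sigma_C\setminus\sigma|}$. Sum over $u$ and take the constant term. We obtain $\mu_0(\lambda)=\sum_{s\in\cI}s^\lambda p_{C,s}(\lambda)$, with $p_{C,s}$ as in \eqref{closed}. As this holds on a translate of $C$, it identifies the components of $f_C$.

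Each term of \eqref{closed} has a pole of order $d_s=|R_s^+|-\ell$ at $z=0$. So $\deg p_{C,s}\le d_s$, and the part of degree $d_s$ is
\begin{equation}\label{top}
\frac1{D(s)}\sum_{\sigma\subset R_s^+}\frac{n_C(\sigma)}{[Q:\Z\sigma]}\;
\frac{\lambda(y_\sigma)^{d_s}}{d_s!\prod_{\alpha\in R_s^+\setminus\sigma}(\alpha(y_\sigma)-a_\alpha)}.
\end{equation}
Every positive system of $R_s$ lies in exactly $[W:W_s]$ positive systems of $R$. Hence $n_C(\sigma)$ is $[W:W_s]$ times the corresponding number for $G_s$. Also $[Q:\Z\sigma]=[Q:\Z R_s][\Z R_s:\Z\sigma]$. Comparing \eqref{top} with the same expression for the identity element of $G_s$, we get \eqref{leading}. This is nonzero by Theorem \ref{period} applied to $G_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) Let $\mathfrak c$ be a connected component of the complement in $\Lambda(\R)$ of the hyperplanes spanned by roots. Then $\mathcal P$ is a quasi-polynomial on $(\mathfrak c-\Box)\cap Q$. If $\mathfrak c$ lies in the cone spanned by $R^+$, this is a theorem of Szenes and Vergne \cite{SV}. Otherwise some $x_i$ is negative on $\mathfrak c-\Box$, and $\mathcal P$ vanishes there.

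The set $\Box-\rho$ is $W$-stable. So $\lambda\in C-\Box$ implies $w(\lambda+\rho)-\rho\in wC-\Box$ for every $w$. Hence the right side of \eqref{kostant} is a quasi-polynomial on $(C-\Box)\cap Q$. It agrees with $f_C$ on $C$, so it equals $f_C$. Finally, $\Box$ contains $\epsilon\nu$ for $\nu\in C$ and small $\epsilon>0$. Thus the open set $C-\Box$ contains $\overline C$.

(b) This follows from Proposition \ref{formula}, since $\Gamma=\cI^\perp$.

(c) We recover $C$ from $v_C$. Let $\sigma$ be a basis with $\Z\sigma=Q$. Put $\nabla_\alpha f(\lambda)=f(\lambda)-f(\lambda-\alpha)$ and $\nabla=\prod_{\alpha\in R^+\setminus\sigma}\nabla_\alpha$. The term of $u$ in \eqref{kostant} is the coefficient of $e^\lambda$ in
\[
\prod_{\alpha\in R^+\cap uR^+}\Bigl(\sum_{t\ge0}e^{t\alpha}\Bigr)
\prod_{\alpha\in R^+\setminus uR^+}\Bigl(-\sum_{t\le-1}e^{t\alpha}\Bigr).
\]
The operator $\nabla_\alpha$ multiplies this series by $1-e^\alpha$, and so deletes the factor indexed by $\alpha$. For $\lambda\in C\cap Q$, the coefficient of $e^\lambda$ in the product of the factors indexed by $\sigma$ is $(-1)^{|\sigma_C\setminus\sigma|}$ if $\sigma_C\subset uR^+$, and is $0$ otherwise. Therefore $\nabla f_C=n_C(\sigma)$ on a translate of $C$, and hence everywhere. Taking $1$-components gives $\nabla p_{C,1}=n_C(\sigma)$. Since $\nabla$ has $d=\deg p_{C,1}$ factors, this says that
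\begin{equation}\label{derivative}
\Bigl(\prod_{\alpha\in R^+\setminus\sigma}\partial_\alpha\Bigr)v_C=n_C(\sigma)\neq0.
\end{equation}

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, and let $\varepsilon_C(w,i)$ be the sign of $wx_i$ on $C$. Apply \eqref{derivative} to $\sigma=\{\pm w\alpha_1,\dots,\pm w\alpha_\ell\}\cap R^+$. As $\lambda=\sum_i\lambda(wx_i)w\alpha_i$, the sign of $n_C(\sigma)$ is $\prod_i\varepsilon_C(w,i)$ times a sign depending only on $w$. So $v_C$ determines $\prod_i\varepsilon_C(w,i)$ for every $w\in W$.

Now $\varepsilon_C(1,i)=1$ for all $i$. For a simple reflection $s_k$ we have $ws_kx_i=wx_i$ when $i\ne k$. So the signs for $w$, together with the product of the signs for $ws_k$, determine all the signs for $ws_k$. By induction on the length of $w$, the form $v_C$ determines every $\varepsilon_C(w,i)$, and hence $C$.

(d) Label the chambers so that $\eta=wx_i$; this cocharacter is primitive because $G$ is adjoint. As $\fh=\ft$, the normal weights of any critical $\xi$ are all the nonzero numbers $-\alpha(\eta)$, $\alpha\in R^+$. There are $\dim G/P_i$ of them. One is $\pm1$, so $\Sigma_\xi=\Z_{\ge0}$. Their sum is $-2\rho(\eta)$, and the sum of their absolute values is $2\rho(x_i)$. Thus $k_\xi^\pm=-\rho(\eta)\pm\rho(x_i)$. Now apply Theorem \ref{wall}.
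\end{proof}

\begin{corollary}\label{rays}
Let $G$ be simple, of classical type or of type $G_2$, and let $\lambda\in Q$ be dominant and regular. The minimal period of $N\mapsto\mu_0(N\lambda)$ is the order of $\lambda$ in $Q/\Gamma$.
\end{corollary}

\begin{proof}
Choose $C$ with $\lambda\in\overline C$. Then $\mu_0(N\lambda)=\sum_\zeta\zeta^Ng_\zeta(N)$, where $g_\zeta(N)=\sum_{s^\lambda=\zeta}p_{C,s}(N\lambda)$. The order of $\lambda$ in $Q/\Gamma$ is the least common multiple of the orders of the $s^\lambda$, $s\in\cI$. So it suffices to show that $g_\zeta\ne0$ whenever $\zeta\neq1$ is one of these values.

The weight $\lambda$ is regular for $G_s$. So the zero weight multiplicity of $G_s$ along the ray of $\lambda$ has degree $|R_s^+|-\ell$, by \cite[Theorem 1.4]{BJK} applied to the simple factors. This means that $v_C^s(\lambda)>0$. If $s^2=1$, then $D(s)$ is a power of $2$. By \eqref{leading}, $p_{C,s}(N\lambda)$ then has a positive leading coefficient.

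In the classical types all isolated elements satisfy $s^2=1$, and we are done. In $G_2$ the only other isolated elements are two mutually inverse elements of order $3$. They do not contribute to $g_{-1}$, and at most one of them contributes to $g_\zeta$ for a primitive cube root of unity $\zeta$.
\end{proof}

\section{Examples of $B_2$, $A_3$ and $E_8$}\label{sec6}

For $\mathrm{SO}_5$, the only isolated element besides $1$ is the involution $s$ with $s^\lambda=(-1)^{\lambda_1+\lambda_2}$. Here $R_s$ has type $A_1\times A_1$, so $v_C^s=1$. Both indices in \eqref{leading} equal $2$, and $D(s)=4$. Hence $p_{C,s}=1/4$. This agrees with \cite[Lemma 5.2]{KP}, where the two polynomials differ by $1/2$.

For $\mathrm{PGL}_4$, the walls are $\lambda_2=0$, $\lambda_3=0$ and $\lambda_2+\lambda_3=0$. They bound four chambers, which are the interiors of the four regions of \cite[Theorem 6.1]{KP}. The coincidences noted in \cite[Remark 6.2(a)]{KP} occur across $2\lambda_2+\lambda_3=0$ and $\lambda_2+2\lambda_3=0$, which are not walls. For the wall $\lambda_2+\lambda_3=0$, we have $\rho(wx_2)=0$, $\rho(x_2)=2$ and $\dim G/P_2=4$. Theorem \ref{thmA}(d) gives contact of order $3$, and agreement exactly on the hyperplanes $\lambda_2+\lambda_3=0,\pm1$. This matches the difference $(\lambda_2+\lambda_3)-(\lambda_2+\lambda_3)^3$ computed in \cite{KP}.

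For $E_8$, the isolated elements form nine $W$-orbits, one for each vertex of the extended Dynkin diagram. On every chamber the degrees are as follows.
{\small
\[
\begin{array}{c|ccccccccc}
R_s&E_8&E_7A_1&D_8&E_6A_2&A_8&A_7A_1&D_5A_3&A_4A_4&A_5A_2A_1\\ \hline
\text{order of }s&1&2&2&3&3&4&4&5&6\\
\deg p_{C,s}&112&56&48&31&28&21&18&12&11
\end{array}
\]}
So the polynomials attached to the cosets of $\Gamma=60Q$ all agree in degrees above $56$, but not in degree $56$. Their terms of degree above $12$ depend only on the coset modulo $12Q$, and their terms of degree $12$ do not.

\section{The example of tensor products}\label{sec7}

Let $G_0$ be simple and simply connected, and let $H=G_0$ be embedded diagonally in $G=G_0^n$, with $n\ge3$. Then
\[
m(\lambda_1,\dots,\lambda_n)=\dim\bigl(V(\lambda_1)\otimes\dots\otimes V(\lambda_n)\bigr)^{G_0}.
\]
In this section $T_0$, $B_0$, $\Lambda_0$, $W$, $\alpha_i$, $x_i$, $P_i$, $\cI$ and $\Gamma=\cI^\perp$ refer to $G_0$. The lattice $\Gamma$ is the same as for the adjoint group, and is tabulated in \cite[Theorem 3.10]{Ku}. For $n=3$, Bushek \cite{Bu} gave sufficient conditions for descent, and \cite{CMZ} lists hyperplanes containing the possible singularities of the volume function in Horn's problem.

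\begin{theorem}
\begin{enumerate}
\item[(a)] Two adjacent chambers are separated by a hyperplane $\sum_k\lambda_k(w_kx_i)=0$ with $w_k\in W$. Along it, $v_{C_+}-v_{C_-}$ vanishes to order exactly $(n-2)\dim G_0/P_i-1$.
\item[(b)] The largest lattice on whose cosets $m$ is polynomial in every chamber is
\[
\Gamma_n=\Bigl\{(\gamma_k)\in\Lambda_0^n:\ \sum_k\gamma_k\in\Gamma,\ \ \gamma_k(\alpha_i^\vee)\alpha_i\in\Gamma\text{ for all }i,k\Bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a semisimple element or a torus of $G_0$ fixes $x\in X$, and let $L$ be its connected centralizer. Each of the $n$ Borel subgroups given by $x$ contains a maximal torus of $L$. So the centre of $L$ fixes $x$.

(a) Let $\xi$ be critical, with fixed point $x$. By Proposition \ref{model}, $\dim H_x=1$. So the centre of $G_0^\xi$ has dimension $1$, and $\xi$ is conjugate to a positive multiple of some $x_i$. Each of the $n$ components of $\eta$ is conjugate to $\xi$. Thus $\frac12\dim G/G^\eta=n\dim G_0/P_i$ and $\dim H/H^\xi=2\dim G_0/P_i$. Apply Theorem \ref{wall}(b).

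(b) By Theorem \ref{period}, the lattice in question is $\bigcap_CS_C^\perp$. Since $\Gamma$ is $W$-stable, the second condition defining $\Gamma_n$ says that $\gamma_k-w\gamma_k\in\Gamma$ for all $w\in W$.

A stable point has a finite stabilizer. By the first paragraph, every element of $S_C$ therefore has the form $(w_k^{-1}hw_k)_k$ with $h\in\cI$. The value of $(\gamma_k)$ on this element is $h^{\sum w_k\gamma_k}$. Hence $\Gamma_n\subset S_C^\perp$ for all $C$.

For the converse, let $h\in\cI$. Let $w_1=1$, let $w_2$ be the longest element of $W$, and let $w_3,\dots,w_n$ be arbitrary. We claim that $(w_k^{-1}hw_k)_k\in S_C$ for some chamber $C$.

Choose a maximal compact subgroup of $G_0$ containing that of $T_0$. Let $K$ be the connected centralizer of $h$ in it. This group is semisimple. Use the Killing form to regard real weights as elements of $\mathfrak k$, and consider the equation
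\begin{equation}\label{moment}
\sum_k\Ad(g_k)(w_k\lambda_k)=0,\qquad g_k\in K,
\end{equation}
with all $\lambda_k$ real, dominant and regular. To solve it, fix $\lambda_1$, take $\lambda_3,\dots,\lambda_n$ small, and put $g_k=1$ for $k\ne2,3$. Choose $g_3$ general, so that the third summand has a nonzero component in every root space of $K$. The negative of the sum of the terms with $k\neq2$ is close to $-\lambda_1$. It is therefore $K$-conjugate to a regular antidominant weight $w_2\lambda_2$. This gives a solution of \eqref{moment}.

The first and third summands have trivial common centralizer in $\mathfrak k$. Hence the left side of \eqref{moment}, as a map $K^n\to\mathfrak k$, is a submersion at this solution. So \eqref{moment} can be solved for all nearby $\lambda=(\lambda_k)$. Take $\lambda$ rational and outside the GIT classes of lower dimension. The point $x=(g_kw_kB_0)_k$ is a zero of the moment map, so it is semistable by the Kempf--Ness theorem \cite[Chapter 8]{MFK}. Thus $\lambda$ lies in a chamber $C$. Moreover $h$ fixes $x$, and $\tau_x(h)=(w_k^{-1}hw_k)_k$. This proves the claim.

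Now let $(\gamma_k)\in\bigcap_CS_C^\perp$. By the claim, $\sum_kw_k\gamma_k\in\cI^\perp=\Gamma$ for all $w_3,\dots,w_n$. Varying $w_3$ gives $\gamma_3-w\gamma_3\in\Gamma$ for all $w$. By the symmetry among the factors, the same holds for every $\gamma_k$. It follows that $\sum_k\gamma_k\in\Gamma$, and so $(\gamma_k)\in\Gamma_n$.
\end{proof}

\begin{thebibliography}{BVW}

\bibitem[BVW]{BVW} V. Baldoni, M. Vergne and M. Walter, Computation of dilated Kronecker coefficients, arXiv:1601.04325.

\bibitem[Ba]{Ba} A. Barvinok, \emph{Integer Points in Polyhedra}, European Mathematical Society, 2008.

\bibitem[BJK]{BJK} M. Besson, S. Jeralds and J. Kiers, Geometric invariant theory and stretched Kostka quasi-polynomials, arXiv:2412.01651.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} 98 (1973), 480--497.

\bibitem[BGR]{BGR} S. Billey, V. Guillemin and E. Rassart, A vector partition function for the multiplicities of $\mathfrak{sl}_k(\C)$, \emph{J. Algebra} 278 (2004), 251--293.

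\bibitem[Br]{Br} M. Brion, Points entiers dans les poly\`edres convexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 653--663.

\bibitem[BV]{BV} M. Brion and M. Vergne, Residue formulae, vector partition functions and lattice points in rational polytopes, \emph{J. Amer. Math. Soc.} 10 (1997), 797--833.

\bibitem[Bu]{Bu} N. Bushek, Some conditions for descent of line bundles to GIT quotients $(G/B\times G/B\times G/B)\git G$, arXiv:1611.09818.

\bibitem[CMZ]{CMZ} R. Coquereaux, C. McSwiggen and J.-B. Zuber, On Horn's problem and its volume function, arXiv:1904.00752.

\bibitem[DH]{DH} I. Dolgachev and Y. Hu, Variation of geometric invariant theory quotients, \emph{Publ. Math. IH\'ES} 87 (1998), 5--56.

\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, \emph{Invent. Math.} 97 (1989), 53--94.

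\bibitem[GLS]{GLS} V. Guillemin, E. Lerman and S. Sternberg, \emph{Symplectic Fibrations and Multiplicity Diagrams}, Cambridge University Press, 1996.

\bibitem[Ka]{Ka} T. Kawasaki, The Riemann--Roch theorem for complex $V$-manifolds, \emph{Osaka J. Math.} 16 (1979), 151--159.

\bibitem[Ku]{Ku} S. Kumar, Descent of line bundles to GIT quotients of flag varieties by maximal torus, \emph{Transform. Groups} 13 (2008), 757--771.

\bibitem[KP]{KP} S. Kumar and D. Prasad, Dimension of zero weight space: an algebro-geometric approach, arXiv:1304.4210.

\bibitem[Lu]{Lu} D. Luna, Slices \'etales, \emph{M\'em. Soc. Math. France} 33 (1973), 81--105.

\bibitem[MS]{MS} E. Meinrenken and R. Sjamaar, Singular reduction and quantization, \emph{Topology} 38 (1999), 699--762.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, 3rd edition, Springer, 1994.

\bibitem[P]{P} P.-E. Paradan, Jump formulas in Hamiltonian geometry, arXiv:math/0411306.

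\bibitem[Re]{Re} M. Reeder, Weyl group characters afforded by zero weight spaces, arXiv:1910.02463.

\bibitem[R]{R} N. Ressayre, The GIT-equivalence for $G$-line bundles, \emph{Geom. Dedicata} 81 (2000), 295--324.

\bibitem[ST]{ST} H. Sepp\"anen and V. Tsanov, Unstable loci in flag varieties and variation of quotients, arXiv:1607.04231.

\bibitem[SV]{SV} A. Szenes and M. Vergne, Residue formulae for vector partitions and Euler--MacLaurin sums, \emph{Adv. in Appl. Math.} 30 (2003), 295--342.

\bibitem[T]{T} C. Teleman, The quantization conjecture revisited, \emph{Ann. of Math.} 152 (2000), 1--43.

\bibitem[To]{To} B. To\"en, Th\'eor\`emes de Riemann--Roch pour les champs de Deligne--Mumford, \emph{$K$-Theory} 18 (1999), 33--76.

\end{thebibliography}

\end{document}
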